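\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Zp{\Z_{(p)}}
\def\M{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\n{\mathfrak{n}}
\def\one{\mathbf{1}}
\def\bmu{\boldsymbol{\mu}}
\def\Hom{\mathrm{Hom}}
\def\Gal{\mathrm{Gal}}
\def\ord{\mathrm{ord}}
\def\St{\mathrm{St}}
\def\Rec{\mathrm{Rec}}
\def\Fitt{\mathrm{Fitt}}
\def\Cl{\mathrm{Cl}}
\def\rk{\mathrm{rank}}
\def\too{\longrightarrow}

\title[The refined class number formula from two Stark elements]
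{The refined class number formula for $\mathbb{G}_m$\\ from two Stark elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R42, 11R27; Secondary 11R29}

\begin{document}

\begin{abstract}
Large parts of the refined class number formula conjectured by Mazur and Rubin,
and by Sano, have been deduced from the Rubin-Stark conjecture for an infinite
family of fields. We show that two fields are enough. Let $L/K/k$ be an abelian
tower, $p$ any prime, and $\chi$ a character of $\Gal(K/k)$ of order prime to $p$
that does not factor through $k(\bmu_p)$. If the exceptional zeros come from finite
primes, then the $(p,\chi)$-part of the formula follows, in every rank, from the
integrality of one Stark element of $LF$ and one of $KF$, for a suitable finite
extension $F/k$. For odd $p$ the exponent of $F/k$ divides that of $L/K$.
We also prove the formula unconditionally for a class of multiquadratic extensions
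of an arbitrary number field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Building on conjectures of Gross \cite{gross} and Darmon \cite{darmon},
Mazur and Rubin \cite{MR} and Sano \cite{sano} proposed a refined class number
formula for a finite abelian tower of number fields $L/K/k$. It compares a
Rubin-Stark element $\epsilon_L$ of rank $r$ with a Rubin-Stark element $\epsilon_K$
of rank $r+s$. The first should vanish to order $s$ along the augmentation ideal of
$\Gal(L/K)$, and its leading term should be an Artin regulator of the second.

The main result of \cite{MR}, Theorem 10.7, concerns $r=1$ and certain tame
extensions $L=K(\n)$. It deduces the $p$-part of the formula from the Rubin-Stark
conjecture for an infinite family of fields, when $p$ is outside a finite set
containing $2$ and the divisors of $[K:k]$. Burns, Sakamoto and Sano \cite{BSS}
extended the method to arbitrary rank. Burns, Kurihara and Sano \cite{BKS} derived
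the formula from the equivariant Tamagawa number conjecture, which settles the case
$k=\Q$. The latter conjecture is now known for minus parts of CM extensions
\cite{BBDS,DKS}. Bullach and Burns \cite{BB} have deduced many cases of it from
the Rubin-Stark conjecture, and proved it for $p>3$ over imaginary quadratic fields.
The deductions in \cite{MR,BSS,BB} all use an entire Euler system. With finitely many
fields, the norm relations give the order of vanishing for $K(\n)$
\cite[Theorem 6.3]{MR}, and the leading term in a special case \cite{sano2}.

In this paper we replace the Euler system by two Stark elements. Let $W$ be the set
of $s$ places responsible for the jump in rank, and suppose they are finite.
Theorem \ref{own} says that if the primes in $W$ have sufficiently independent
Frobenius elements in a subfield $M$ of $L$, then the Rubin-Stark conjectures for
$L$ and $M$ imply the $(p,\chi)$-part of the formula for $L$, for every
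$\chi\ne\one$ of order prime to $p$. Under a further local condition the trivial
character is included. No field outside $L$ is involved.

Our main result, Theorem \ref{main}, applies to every $L$. If $\chi$ does not factor
through $k(\bmu_p)$, then the $(p,\chi)$-part of the formula follows from the
Rubin-Stark conjectures for $LF$ and $KF$, where $F$ is one auxiliary field.
For odd $p$ we have $\Gal(F/k)\cong(\Z/e\Z)^s$, with $e$ the $p$-part of the exponent
of $\Gal(L/K)$. The rank and the ramification are arbitrary, and $p$ may equal $2$
or divide $[K:k]$. It follows that, for odd $p$, the Rubin-Stark conjecture for the
extensions of $K$ of a fixed exponent implies this part of the formula for the same
extensions (Corollary \ref{exponent}).

As in \cite{BBDS,DKS,SK}, we study the ratio of the Stark elements to the elements
that come from a basis of a determinant. We do not need this ratio to be integral.
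Instead, Lemma \ref{key} shows that at a single finite level its denominators
cannot affect the leading term.

We do not prove the conjecture as originally stated, from the Rubin-Stark conjectures
for $L$ and $K$ alone. Remark \ref{sharp} explains why the integrality statements we
use cannot give that. In \S\ref{remaining} we treat most of the characters omitted
from Theorem \ref{main}, using a longer but still finite list of fields.
In \S\ref{multi} we prove the whole formula, with no Stark hypothesis, for tamely
ramified multiquadratic extensions of any number field, provided some archimedean
place is not among the $r+s$ chosen split places.

\subsection*{Notation}

Fix a number field $k$, a prime $p$, and a place of $\bar k$ above each place of $k$.
The place above $v$ or $v_i$ is written $w_v$ or $w_i$. For a finite abelian extension
$E/k$, put $G_E:=\Gal(E/k)$ and $R_E:=\Zp[G_E]$. Elements of $R_E\subset\R[G_E]$ are
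called \emph{integral}. If $E\subset E'$ and $x\in\R[G_{E'}]$, then $x_E$ is the image
of $x$ in $\R[G_E]$. The sum of the elements of a finite group $A$ is $N_A$.

Let $G_v\subset G_E$ be the decomposition group of $v$, and $I_v\subset R_E$ the ideal
generated by the $g-1$ with $g\in G_v$. A real place that becomes complex counts as
ramified. For a finite set $Z$ of places of $k$, put $I_Z:=\prod_{v\in Z}I_v$.
Let $Y_{E,Z}\cong\oplus_{v\in Z}R_E/I_v$ be the free $\Zp$-module on the places of $E$
above $Z$, and $X_{E,Z}$ its submodule of elements of degree zero. We write $\Fitt$ for
the initial Fitting ideal, so that $\Fitt(Y_{E,Z})=I_Z$. A star denotes the dual of a
module over its group ring.

\section{The conjecture}

Let $E/k$ be finite abelian. Call $(S,T)$ \emph{admissible} for $E$ if $S$ is a finite
set of places of $k$ containing the archimedean and the ramified ones, $T$ is a finite
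set of primes disjoint from $S$, and the group $U_E=U_{E,S,T}$ of $S$-units of $E$
congruent to $1$ above $T$ is torsion-free. Write $\Cl_{S,T}(E)$ for the corresponding
ray class group of $S$-integers, and put
$$
\theta_{E,S,T}(z):=\prod_{v\notin S}(1-\mathrm{Fr}_v^{-1}\mathbf{N}v^{-z})^{-1}
\prod_{v\in T}(1-\mathrm{Fr}_v^{-1}\mathbf{N}v^{1-z}).
$$

\begin{defn}
Suppose the places in $V=\{v_1,\dots,v_r\}\subsetneq S$ split completely in $E$, and
take $v_0\in S-V$. The Stark element $\epsilon_{E,S,T,V}\in\R\otimes\wedge^rU_E$ is the
element that corresponds to
$$
\lim_{z\to0}z^{-r}\theta_{E,S,T}(z)\cdot(w_1-w_0)\wedge\dots\wedge(w_r-w_0)
$$
under the Dirichlet isomorphism $u\mapsto-\sum_w\log|u|_w\,w$.
Conjecture $\St(E/k,S,T,V)$, which is \cite[Conjecture B$'$]{rubin}, asserts that
$\Phi(\epsilon_{E,S,T,V})\in\Z[G_E]$ for every $\Phi\in\wedge^rU_E^*$.
We write $\St(E/k)$ for this assertion for all $S,T,V$.
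\end{defn}

Now fix $k\subset K\subset L$ with $L/k$ finite abelian. Put $G:=G_L$, $\Gamma:=G_K$ and
$H:=\Gal(L/K)$. Let $J$ be the kernel of $\Z[G]\to\Z[\Gamma]$, or its extension to $R_L$.
Fix $(S,T)$ admissible for $L$, with $S=\{v_0,\dots,v_n\}$, and subsets
$$
S'=\{v_1,\dots,v_r\}\subset S''=\{v_1,\dots,v_{r+s}\}
$$
whose places split completely in $L$ and in $K$, respectively. Put
$$
W:=S''-S',\quad\Sigma:=S-S'',\quad
\epsilon_L:=\epsilon_{L,S,T,S'},\quad\epsilon_K:=\epsilon_{K,S,T,S''}.
$$
For $\varphi\in U_L^*$, define $\varphi^K\in U_K^*$ by $\varphi(u)=N_H\varphi^K(u)$, and
extend this notation to exterior products. For $v\in W$ and $w=w_v$, define
$$
\Rec_v:U_K\too J/J^2,\qquad
u\mapsto\sum_{\tau\in\Gamma}([\tau u,L_w/K_w]-1)\tau^{-1}.
$$
Each $\Rec_v$ is a sum of maps $(h-1)\varphi$ with $h\in H$ and $\varphi\in U_K^*$, so
exterior products of the $\Rec_v$ can be evaluated by multilinearity
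\cite[Corollary 2.1]{MR}.

\begin{conj}[Mazur-Rubin, Sano]
\label{conj}
Assume $\St(L/k,S,T,S')$ and $\St(K/k,S,T,S'')$. Then for every $\Phi\in\wedge^rU_L^*$:
\begin{enumerate}
\item $\Phi(\epsilon_L)\in J^s$,
\item $\Phi(\epsilon_L)\equiv
(\Phi^K\wedge\Rec_{v_{r+1}}\wedge\dots\wedge\Rec_{v_{r+s}})(\epsilon_K)\pmod{J^{s+1}}$.
\end{enumerate}
\end{conj}

\begin{rem}
This is \cite[Conjecture 5.2]{MR}, with signs normalized as in \cite[\S5]{BKS}.
In \cite{MR} it is phrased in terms of $\sum_h\epsilon_L^h\otimes h^{-1}$. A set of
generators of $\wedge^rU_L^*$ embeds Rubin's lattice in a power of $\Z[G]$ with
torsion-free cokernel. So that formulation can be tested after applying each $\Phi$,
and \cite[Lemma 5.6]{MR} then turns it into the one above.
\end{rem}

\begin{defn}
Let $\chi$ be a character of $\Gamma$ of order prime to $p$. For $E\supset K$, restrict
$\chi$ to the prime-to-$p$ part of $G_E$, and let $e_\chi\in R_E$ be the sum of the
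idempotents of its Galois conjugates. The \emph{$(p,\chi)$-part} of Conjecture
\ref{conj} is obtained by tensoring with $\Zp$ and multiplying by $e_\chi$.
\end{defn}

The ideal $J$ is the unit ideal in the remaining factors of $R_L$, so the conjecture is
the conjunction of its $(p,\chi)$-parts. Once $\chi$ is fixed, we multiply all rings,
modules and elements by $e_\chi$ without changing notation. With this convention,
\begin{equation}
\label{block}
\text{$X_{E,Z}=Y_{E,Z}$ if $\chi\ne\one$,\qquad $I_v=R_E$ if $\chi(G_v)\ne1$.}
\end{equation}

\section{Connection with determinants}

Let $\Omega/k$ be a finite abelian extension containing all the fields under
discussion. The next proposition collects what we need from \cite{BKS}.
It is unconditional.

\begin{prop}
\label{bks}
There is an $f\in\R[G_\Omega]$ with the following properties. Suppose
$k\subset E\subset\Omega$, and $(S,T)$ is admissible for $E$, with $S=\{v_0,\dots,v_n\}$.
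Then there are a free $R_E$-module $P$ of rank $d$, an identification $\wedge^dP^*=R_E$,
and an exact sequence
$$
0\too\Zp\otimes U_E\too P\xrightarrow{\;\psi=\sum\psi_ib_i\;}
\textstyle\bigoplus_{i=1}^dR_Eb_i\too\cS_E\too0
$$
such that:
\begin{enumerate}
\item $\cS_E$ maps onto $X_{E,S}$ with kernel $\Zp\otimes\Cl_{S,T}(E)$. The image of $b_i$
in $X_{E,S}$ is $w_i-w_0$ for $i\le n$, and the images of the other $b_i$ generate
$X_{E,\{v_0\}}$. In particular $\psi_i\in I_{v_i}P^*$ for $i\le n$.
\item If the places in $V=\{v_1,\dots,v_m\}$ split completely in $E$, then
$$
\Phi(\epsilon_{E,S,T,V})=f_E\cdot\Phi\wedge\psi_{m+1}\wedge\dots\wedge\psi_d
\quad\text{for every $\Phi\in\wedge^mP^*$.}
$$
\item Suppose $E=L$, and identify $P\otimes R_K$ with $P^H$ by means of $N_H$. Then
$\psi\otimes R_K$ gives a sequence for $K$ satisfying (i) and (ii). If $v_i\in W$, the map
$P\otimes R_K\to J/J^2$ induced by $\psi_i$ restricts to $\Rec_{v_i}$ on $U_K$.
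\item $\eta(f)\in\Zp^\times$ for every character $\eta$ of $G_\Omega$ with $\eta^2=\one$.
\end{enumerate}
\end{prop}

\begin{proof}
The sequence is the representative of the Weil-\'etale complex constructed in
\cite[\S5.4]{BKS}, tensored with $\Zp$. The module $P$ is free because $R_E$ is semilocal.
Let $f$ be the ratio of the zeta element of $\Omega/k$ to an $R_\Omega$-basis of the
determinant of this complex. Modulo units, this ratio is independent of $S$ and $T$ and
is compatible with passage to subfields \cite[\S3]{BKS}. We can therefore scale the
bases so that the ratio for $(E,S,T)$ is $f_E$.

Assertion (i) is part of the construction. Assertion (ii) is the computation in the proof
of \cite[Theorem 5.14]{BKS}, which is linear in the zeta element and does not use its
integrality. Assertion (iii) is the descent property of the complex, together with the
identification of $\psi_i$ with the reciprocity map that is made in
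\cite[\S5]{BKS} for the proof of Theorem 5.16 there. Finally, (iv) is the known case of
degree at most two of the leading term conjecture, a consequence of the analytic class
number formula (see \cite[\S3]{BKS} and \cite[Th\'eor\`eme II.6.8]{tate}).
\end{proof}

The Stark conjectures will enter only through the following lemma, whose proof uses a
single Stark element. Adjoining split primes to reach a Fitting ideal is a device from
the theory of Stark systems; compare \cite{BKS}.

\begin{lem}
\label{fitt}
Suppose $\St(E/k)$ holds, and $Z$ is a nonempty finite set of places containing those
that ramify in $E$. Then $f_E\cdot\Fitt(X_{E,Z})\subset R_E$.
\end{lem}

\begin{proof}
Choose $T$, and then a finite set $V$ of places outside $Z\cup T$ that split completely
in $E$, so that $(Z\cup V,T)$ is admissible and $\Cl_{Z\cup V,T}(E)=0$. This is possible
because every ray class of $E$ contains infinitely many primes of degree one.
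Write $V=\{v_1,\dots,v_m\}$. By Proposition \ref{bks}(i) we have $\psi_i=0$ for $i\le m$, and
$$
\cS_E=X_{E,Z}\oplus\textstyle\bigoplus_{i=1}^mR_E(w_i-w_0).
$$
Hence $\psi_{m+1},\dots,\psi_d$ are the rows of a presentation matrix of $X_{E,Z}$.
Its maximal minors have the form $\Phi\wedge\psi_{m+1}\wedge\dots\wedge\psi_d$.
Now apply Proposition \ref{bks}(ii) and $\St(E/k,Z\cup V,T,V)$.
\end{proof}

From now on $P$ and $\psi$ are attached to $(L,S,T)$. For $v=v_i\in W$ we write $\psi_v$,
$b_v$ for $\psi_i$, $b_i$. For $D\subset W$ put
$$
\psi_D:=\textstyle\bigwedge_{v\in D}\psi_v,\qquad
\omega:=\psi_{r+s+1}\wedge\dots\wedge\psi_d,
$$
with factors in increasing order. By the \emph{coefficients} of an element of
$\R\otimes\wedge^jP^*$ we mean its coordinates in the basis induced by a basis of $P$.

\begin{lem}
\label{crit}
Fix $\chi$. Suppose there is a $\nu\in\wedge^{d-r-s}P^*$ such that
$$
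\nu_K=f_K\omega_K\quad\text{and}\quad
\psi_W\wedge(f_L\omega-\nu)\in J^{s+1}\cdot\wedge^{d-r}P^*.
$$
Then the $(p,\chi)$-part of Conjecture \ref{conj} holds, and so do the $(p,\chi)$-parts of
the two Stark conjectures assumed in it.
\end{lem}

\begin{proof}
The image of $\psi$ is torsion-free, so every element of $U_L^*$ extends to $P$, and
similarly for $K$. By Proposition \ref{bks}(iii), $\Psi^K(\epsilon_K)=(\Psi\wedge\nu)_K$ is
integral for every $\Psi\in\wedge^{r+s}P^*$. For $\Phi\in\wedge^rP^*$ we have
$$
\Phi(\epsilon_L)=f_L\,\Phi\wedge\psi_W\wedge\omega\in\Phi\wedge\psi_W\wedge\nu+J^{s+1}\subset J^s,
$$
since each $\psi_v$ lies in $JP^*$. Write $\psi_v=\sum_{h\in H}(h-1)\psi_{v,h}$ with
$\psi_{v,h}\in P^*$. Then $\Rec_v=\sum_h(h-1)\psi_{v,h}^K$ by Proposition \ref{bks}(iii).
Expanding by multilinearity shows that the right side of Conjecture \ref{conj}(ii) is also
the class of $\Phi\wedge\psi_W\wedge\nu$.
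\end{proof}

\begin{rem}
\label{basis}
The images of the $b_i$ with $i>r+s$ generate $X_{L,\Sigma}$. Adding a combination of
these $b_i$ to $b_v$, for $v\in W$, changes the $\psi_i$ with $i>r+s$ by multiples of
$\psi_v$. This leaves $\psi_W$, $\psi_W\wedge\omega$ and $\omega_K$ unchanged. So in checking
the hypothesis of Lemma \ref{crit}, we may suppose that $b_v$ maps to any prescribed element
of $X_{L,S}\cap(w_v+Y_{L,\Sigma})$.
\end{rem}

\begin{cor}
\label{crit2}
If $\chi\ne\one$, then the $(p,\chi)$-part of Conjecture \ref{conj} follows from this assertion:
\begin{equation}
\label{star}
\begin{gathered}
\text{for every $\mu\in I_\Sigma$ there is a $\nu\in R_L$ such that}\\
\nu_K=f_K\mu_K\quad\text{and}\quad(f_L\mu-\nu)I_W\subset J^{s+1}.
\end{gathered}
\end{equation}
\end{cor}

\begin{proof}
By \eqref{block} and Remark \ref{basis}, we may suppose that $b_v$ maps to $w_v$ for
$v\in W$. The columns of $(\psi_i)_{i>r+s}$ are then relations among generators of
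$Y_{L,\Sigma}$, so the coefficients of $\omega$ lie in $I_\Sigma$. Those of $\psi_W$ lie in
$I_W$. Apply \eqref{star} to each coefficient of $\omega$, and use Lemma \ref{crit}.
\end{proof}

\section{The case of independent Frobenius elements}
\label{indep}

In \S\S\ref{indep}--\ref{remaining} we suppose, as in \cite[\S\S6--11]{MR}, that $W$
consists of finite primes.

\begin{defn}
\label{adapted}
A field $M$ with $K\subset M\subset L$ is \emph{adapted} (to $W$ and $p$) if the primes in
$W$ are unramified in $M$, and there are elements $\varphi_v\in G_v\subset H$, for $v\in W$,
such that
\begin{enumerate}
\item the natural map $\prod_{v\in W}\langle\varphi_v\rangle\to\Gal(M/K)$ is injective,
\item the order of each $\varphi_v$ is divisible by the $p$-part of the exponent of $\Gal(L/M)$.
\end{enumerate}
\end{defn}

For example, if $H$ has exponent $e$, and the primes in $W$ are unramified in $M$ with
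Frobenius elements generating a group $(\Z/e\Z)^s$, then $M$ is adapted for every $p$.

\begin{thm}
\label{own}
Suppose $M$ is adapted, and Conjectures $\St(L/k)$ and $\St(M/k)$ hold.
\begin{enumerate}
\item If $\chi\ne\one$, then \eqref{star} holds, and hence so does the $(p,\chi)$-part of
Conjecture \ref{conj}.
\item Suppose further that for each $v\in W$ there is a $v^*\in\Sigma$ such that $G_{v^*}$
contains $\varphi_v$, and the image of $G_{v^*}$ in $G_M$ contains the Frobenius of $v$.
Then the $(p,\chi)$-part of Conjecture \ref{conj} holds for every $\chi$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $A:=\prod_v\langle\varphi_v\rangle$, $t_v:=\varphi_v-1$ and
$N_v:=N_{\langle\varphi_v\rangle}$. A subset of $W$ used as a subscript indicates the product
over that subset. Let $J_0\subset J$ be the kernel of $R_L\to R_M$. By Definition
\ref{adapted}(i), both $R_L$ and $R_M$ are projective over $\Zp[A]$, and therefore so is $J_0$.
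The exponent of $\Gal(L/M)$ kills $J_0/J_0^2$, and $N_v$ is congruent modulo $J$ to the order
of $\varphi_v$. So Definition \ref{adapted}(ii) gives
\begin{equation}
\label{gain}
N_vJ_0\subset JJ_0.
\end{equation}

For (i), take $\mu\in I_\Sigma$. Every place that ramifies in $M$ belongs to $\Sigma$, so
$f_M\mu_M$ is integral by Lemma \ref{fitt} and \eqref{block}. Lift it to $\nu\in R_L$, and put
$y:=f_L\mu-\nu$. Then $y_M=0$. Lemma \ref{fitt} for $L$ and $\Sigma\cup W$ shows that $yI_W$ is
integral, so $yI_W\subset J_0$. Given $a_v\in I_v$ for $v\in W$, we therefore have
$t_{W-D}\,a_D\,y\in J_0$ for every $D\subset W$. Lemma \ref{key} and \eqref{gain} now give
$$
a_Wy\in\sum_{D\subset W}N_D\,a_{W-D}\,J_0\subset J^sJ_0\subset J^{s+1}.
$$
This proves \eqref{star}.

For (ii), use Remark \ref{basis} to arrange that $b_v$ maps to $x_v:=w_v-w_{v^*}$.
Over $M$ the element $x_v$ is fixed by the decomposition group of $v$, so
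$$
X_{M,\Sigma\cup W}=X_{M,\Sigma}\oplus\textstyle\bigoplus_{v\in W}R_Mx_v.
$$
It follows that over $M$ the columns of $(\psi_i)_{i>r+s}$ are relations among generators of
$X_{M,\Sigma}$. By Lemma \ref{fitt}, $f_M\omega_M$ has integral coefficients. Lift it to
$\nu\in\wedge^{d-r-s}P^*$, and put $y:=f_L\omega-\nu$.

The images of the $b_i$ with $i>r$ generate $X_{L,\Sigma\cup W}$. The columns of $(\psi_i)_{i>r}$
are relations among them. So are the elements $t_vb_v$, since $\varphi_v$ fixes $x_v$.
Up to sign, each coefficient of $t_{W-D}\,\psi_D\wedge\omega$ is the determinant of a square
matrix whose columns are the $t_vb_v$ for $v\in W-D$, together with some columns of
$(\psi_i)_{i>r}$. It therefore lies in $\Fitt(X_{L,\Sigma\cup W})$. By Lemma \ref{fitt} and the
equality $y_M=0$, the coefficients of $t_{W-D}\,\psi_D\wedge y$ lie in $J_0$.

To obtain commuting operators, let $(\xi_v)_{v\in W}$ be the standard basis of $R_L^W$. Let $\M$
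be $J_0$ times the exterior algebra of $P^*\oplus R_L^W$, and let $a_v$ be multiplication by
$\xi_v\wedge\psi_v$. The $a_v$ commute, $a_v\M\subset J\M$, and we have just checked that
$t_{W-D}\,a_D\,y\in\M$ for every $D$. By Lemma \ref{key} and \eqref{gain}, $a_Wy\in J^s\M$.
Hence the coefficients of $\psi_W\wedge y$ lie in $J^{s+1}$, and Lemma \ref{crit} applies.
\end{proof}

\section{The case of general $L$}

We now enlarge an arbitrary $L$ to a field that has an adapted subfield. The idea is to allow
new ramification only at primes $\ell$ with $\chi(\ell)\ne1$, which by \eqref{block} are
invisible in the $(p,\chi)$-part. Let $e$ be the $p$-part of the exponent of $H$.

\begin{defn}
A finite abelian $p$-extension $F/k$ is \emph{auxiliary} for $\chi$ if
\begin{enumerate}
\item the places in $S-W$ split completely in $F$,
\item the primes in $W$ are unramified in $F$, and their Frobenius elements generate a group
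isomorphic to $(\Z/e\Z)^s$,
\item $\chi(\ell)\ne1$ for every prime $\ell$ that ramifies in $F$.
\end{enumerate}
\end{defn}

\begin{lem}
\label{exist}
Suppose $\chi$ is nontrivial on $\Gal(\bar k/k(\bmu_p))$. Put $N:=e$ if $p$ is odd, and $N:=2e$
if $p=2$. Then there is an auxiliary $F$ with $\Gal(F/k)\subset(\Z/N\Z)^s$.
\end{lem}

\begin{proof}
The group
$$
B:=\{x\in k^\times:\text{$N\mid\ord_v(x)$ for all $v\notin S$}\}/(k^\times)^N
$$
is finite. Suppose $x\in B$ is not an $N$-th power in $k(\bmu_N)$. The field $k(\bmu_N,x^{1/N})$
is a $p$-extension of $k(\bmu_p)$, and $\chi$ has order prime to $p$, so $\chi$ remains nontrivial
over this field. By the Chebotarev theorem there is a prime $\ell\notin S$ with $\chi(\ell)\ne1$
such that $x$ is not an $N$-th power in $k_\ell$. Choose one such $\ell$ for each such $x$, and
let $\cL$ be the resulting finite set. Consider the open subgroup of the ideles
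$$
\cU:=\prod_{v\in S}k_v^\times\times\prod_{\ell\in\cL}(\mathcal{O}_\ell^\times)^N
\times\prod_{v\notin S\cup\cL}\mathcal{O}_v^\times .
$$
For $v\in W$, let $\eta_v:\cU\to\Z/N\Z$ be $(N/e)\,\ord_v$.

Suppose $x\alpha^N\in\cU$, where $x\in k^\times$ and $\alpha$ is an idele. Then $x$ defines an
element of $B$ that is an $N$-th power at every $\ell\in\cL$, so $x$ is an $N$-th power in
$k(\bmu_N)$. Its class thus lies in $H^1(k(\bmu_N)/k,\bmu_N)$. This group is trivial for odd $p$,
and has order at most $2$ for $p=2$ \cite[Proposition 9.1.4]{NSW}. Hence
$x^{N/e}\in(k^\times)^N$, and $\eta_v(x\alpha^N)=0$.

Since $\Z/N\Z$ is self-injective, $\eta_v$ extends to a $\Z/N\Z$-valued character of the idele
class group, which is continuous because $\cU$ is open. Let $F$ be the field cut out by these
$s$ characters. It is unramified outside $\cL$ and split at $S-W$, and the Frobenius elements
of the primes in $W$ are $N/e$ times the standard basis of $(\Z/N\Z)^s$.
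\end{proof}

\begin{thm}
\label{main}
Let $(L/K/k,S,T,S',S'')$ be arbitrary, with $S''-S'$ consisting of finite primes. Let $p$ be any
prime, and $\chi$ a character of $\Gamma$ of order prime to $p$ that does not factor through
$\Gal(k(\bmu_p)/k)$. Then auxiliary extensions $F$ exist. If Conjectures $\St(LF/k)$ and
$\St(KF/k)$ hold for one of them, then the $(p,\chi)$-part of Conjecture \ref{conj} holds for
$(L/K/k,S,T,S',S'')$.
\end{thm}

\begin{proof}
Existence is Lemma \ref{exist}. For $v\in W$, choose an element $\varphi_v$ of $p$-power order in
the decomposition group of $v$ in $G_{LF}$ that restricts to the Frobenius of $v$ on $F$. Since
$\Gal(LF/K)$ embeds in $H\times\Gal(F/k)$, this element has order $e$. The product of the
$\langle\varphi_v\rangle$ injects into $\Gal(F/k)$, and $\Gal(LF/KF)$ embeds in $H$. Hence $KF$
is adapted for the tower $LF/K/k$.

Let $\cL$ be the set of primes that ramify in $F$. Theorem \ref{own}(i) gives \eqref{star} for
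$LF/K/k$, with $\Sigma\cup\cL$ in place of $\Sigma$. (Assertion \eqref{star} does not involve $T$,
so any admissible $T$ may be used here.) By \eqref{block} we have $I_{\Sigma\cup\cL}=I_\Sigma$.
The projection $R_{LF}\to R_L$ maps $J$ and each $I_v$ onto the corresponding ideal, so
\eqref{star} holds for $L/K/k$. The theorem now follows from Corollary \ref{crit2}.
\end{proof}

\begin{cor}
\label{exponent}
Fix $K/k$, an integer $m\ge1$, an odd prime $p$, and $\chi$ as in Theorem \ref{main}. Suppose
$\St(L/k)$ holds for every finite abelian $L/k$ containing $K$ for which $m$ kills $\Gal(L/K)$.
Then the $(p,\chi)$-part of Conjecture \ref{conj} holds for all these $L$.
\end{cor}

\begin{proof}
With $F$ as in Lemma \ref{exist}, both $\Gal(LF/K)$ and $\Gal(KF/K)$ are killed by $m$.
\end{proof}

\begin{rem}
\label{sharp}
No argument based only on the inclusions of Lemma \ref{fitt} can dispense with a field like $KF$.
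Suppose $\chi\ne\one$ and some $v\in W$ ramifies in $L$. Take $K\subset M\subset\Omega$ and
$\rho\in R_K$. Alter $f$ by adding $[M:K]\rho$ to $f_K$, leaving alone its values at characters
that are nontrivial on $\Gal(\Omega/K)$. Then $f_M$ changes by the integral element
$\rho N_{\Gal(M/K)}$, and the product of $f$ with an element of $I_v$ does not change. So the
inclusions are preserved for $K$, for $M$, and for every field in which $v$ ramifies.
In Proposition \ref{bks}(ii) the expression for $\epsilon_L$ is unchanged, while in the
expression for $\epsilon_K$ the factor $f_K$ has moved by $[M:K]\rho$.

Thus these inclusions can determine the leading term at best modulo $[M:K]$. With $M=K$ they say
nothing about it, and for $s=1$ and odd $p$ the degree $[KF:K]=e$ cannot in general be lowered.
The same observation applies to the fields $K$ and $K(\n)$ displayed in \cite[Theorem 10.7]{MR}.
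There, further fields enter through \cite[Theorem 3.2.4]{koly}, which requires an Euler system
over a larger infinite extension.
\end{rem}

\section{The remaining characters}
\label{remaining}

Theorem \ref{main} omits the characters of $k(\bmu_p)/k$, including $\one$. For most of them a
finite list of fields still suffices, though their degrees are larger. Let $k_\infty=\cup_jk_j$
be the cyclotomic $\Z_p$-extension of $k$, and let $p^a$ be the $p$-part of $[L:k]$.

\begin{prop}
\label{cyc}
Suppose $\chi$ is nontrivial on the decomposition group of every prime above $p$. Take $j$ so
large that $C:=\Gal(Lk_j/Lk_{j-as})$ has order $p^{as}$ and lies in the decomposition group of
every $v\in W$. If $\St(E/k)$ holds for all $E\subset Lk_j$, then the $(p,\chi)$-part of
Conjecture \ref{conj} holds.
\end{prop}

\begin{proof}
Such $j$ exist because no finite prime splits completely in $k_\infty$. No prime in $W$ lies
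above $p$, so the inertia groups of these primes act trivially on $k_j$, whereas $C$ acts
faithfully. Take $\mu\in I_\Sigma\subset R_{Lk_j}$. By \eqref{block}, $I_v$ is the unit ideal
for $v\mid p$. So Lemma \ref{fitt} shows that $y:=f_{Lk_j}\mu$ satisfies the hypothesis of Lemma
\ref{remove}, with $Z=W$. Hence $y_L$ is integral, and \eqref{star} holds with $\nu=y_L$.
\end{proof}

For the trivial character we use cyclic extensions ramified at one prime.

\begin{lem}
\label{oneprime}
Suppose $\bmu_p\not\subset k$, and $E/k$ is a finite abelian $p$-extension with $E\cap k_\infty=k$.
Given $g\in G_E$ and a power $N>1$ of $p$, there are a prime $\ell\nmid p$, unramified in $E$ with
Frobenius $g$, and a cyclic extension $F/k$ of degree $N$ that is totally ramified at $\ell$,
unramified elsewhere, and inert at every prime that ramifies in $E$.
\end{lem}

\begin{proof}
Choose a finite set $S_0$ of places, containing the archimedean places and those that ramify in
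$E$, such that the $S_0$-class group of $k$ is trivial. Let $U$ be the group of $S_0$-units.
Let $\lambda$ be the sum of the $\ord_v$ over the finite $v\in S_0$, taken modulo $N$.

Since $p$ is odd, $\Gal(k(\bmu_N,U^{1/N})/k(\bmu_N))=\Hom(U,\bmu_N)$. This group has trivial
coinvariants under $\Gal(k(\bmu_N)/k)$, because $\bmu_p\not\subset k$. Hence
$E\cap k(\bmu_N,U^{1/N})=E\cap k(\bmu_N)=k$. The Chebotarev theorem gives a prime
$\ell\notin S_0$, not above $p$ and split in $k(\bmu_N)$, that has Frobenius $g$ in $E$ and whose
power residue symbol $\kappa:\mathcal{O}_\ell^\times\to\bmu_N\cong\Z/N\Z$ equals $-\lambda$ on $U$.
Then $\lambda+\kappa$ is a character of the idele class group
$(\prod_{v\in S_0}k_v^\times\times\prod_{v\notin S_0}\mathcal{O}_v^\times)/U$. It cuts out the
required $F$.
\end{proof}

Suppose $\bmu_p\not\subset k$, $L\cap k_\infty=k$, and $a\ge1$. Let $L_0$ be the maximal
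$p$-extension of $k$ in $L$. Apply Lemma \ref{oneprime} to $L_0$, with $g=1$ and $N=p^a$, to get a
field $F_0$. Put $L_1:=L_0F_0$, which has degree $p^b$ with $b=2a$, and satisfies
$L_1\cap k_\infty=k$. Let $Z$ be the set of primes that ramify in $L_1$. For each $g$ in a set of
generators of $G_{L_1}$, apply Lemma \ref{oneprime} to $L_1$, with $N=p^{b(b+|Z|)}$, to get a
field $F_g$.

\begin{prop}
\label{triv}
In this situation, suppose $\St(E/k)$ holds for all subfields $E$ of the $L_1F_g$. Then the
$(p,\one)$-part of Conjecture \ref{conj} holds.
\end{prop}

\begin{proof}
The $(p,\one)$-part of $R_L$ is $R_{L_0}$. By Lemma \ref{crit} with $\nu=f_L\omega$, it is enough
to show that $f_{L_0}$ is integral.

Fix $g$. Let $\ell$ be the prime that ramifies in $F_g$, and write
$G_{L_1F_g}=G_{L_1}\times\langle\gamma\rangle$, so that $I_\ell=(g-1,\gamma-1)$.
For $E\subset L_1F_g$ and $D\subset Z$ there is an exact sequence
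$$
0\too X_{E,\{\ell\}}\too X_{E,D\cup\{\ell\}}\too Y_{E,D}\too0.
$$
The first term has at most $b$ generators and is killed by $I_\ell$. Hence
$I_\ell^bI_D\subset\Fitt(X_{E,D\cup\{\ell\}})$. The primes in $Z$ are inert in $F_g$, so their
decomposition groups contain $\gamma^{p^b}$. They therefore contain the subgroup
$C\subset\langle\gamma\rangle$ of order $p^{b|Z|}$. By Lemmas \ref{fitt} and \ref{remove},
$f_EI_\ell^b$ is integral when $E$ is the fixed field of $C$. Note that $\gamma$ has order
$q:=p^{b^2}$ on this field.

Write $y:=(g-1)f_E=\sum_{i\bmod q}y_i\gamma^i$ with $y_i\in\R[G_{L_1}]$. Both $(\gamma-1)^by$ and
$(g-1)^{b-1}y$ are integral. Since $p^b(g-1)\in(g-1)^2\Z[g]$, so is $p^{b(b-1)}y$. Thus the
function $i\mapsto y_i$, taken modulo $R_{L_1}$, is killed by $p^{b(b-1)}$ and by the $b$-th power
of the difference operator $\Delta$. Newton's formula gives
$$
(g-1)f_{L_1}=\sum_{i=0}^{q-1}y_i\equiv\sum_{j=1}^b\binom qj(\Delta^{j-1}y)_0\equiv0\pmod{R_{L_1}},
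$$
because $p^{b(b-1)}$ divides each of these binomial coefficients.

Letting $g$ vary, we get $f_{L_1}\in R_{L_1}+cN_{G_{L_1}}$ for some $c\in\R$. The field $F_0$ is
totally ramified at its only ramified prime, so $f_{F_0}$ is integral by Lemma \ref{fitt}. Hence
$p^ac\in\Zp$. Since $[L_1:L_0]=p^a$, it follows that $f_{L_0}$ is integral.
\end{proof}

If $a=0$, the $(p,\one)$-part holds by Proposition \ref{bks}(iv) and Lemma \ref{crit}.
Combining these results with Theorem \ref{main} gives the following.

\begin{thm}
\label{allchi}
Suppose that $\bmu_p\not\subset k$, that $L\cap k_\infty=k$, and that no prime above $p$ splits
completely in a field $E$ with $k\subsetneq E\subset K\cap k(\bmu_p)$. Then the whole $p$-part of
Conjecture \ref{conj} follows from the Stark conjectures for the finitely many fields named in
Theorem \ref{main} and Propositions \ref{cyc} and \ref{triv}. \qed
\end{thm}

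\begin{rem}
The hypotheses hold whenever $p$ is odd, unramified in $k$, and at most tamely ramified in $L$,
whether or not $p$ divides $[K:k]$. For the fields $K(\n)$ and the primes $p$ of
\cite[Theorem 10.7]{MR}, the first two hypotheses always hold. The third can fail, though only if
$p$ ramifies in $k$. We do not treat the characters of $k(\bmu_p)/k$ that cause it to fail.
A similar restriction is made in \cite[\S3]{BSS}.
\end{rem}

\section{The multiquadratic case}
\label{multi}

In this section $G$ is killed by $2$, and $W$ may contain archimedean places. Proposition
\ref{bks}(iv) will take the place of the auxiliary field. Let $c$ be the $2$-rank of
$\Cl_{S,T}(k)$. Divisibility arguments for Stark-type integrality, as in part (i) below, are well
known \cite{DST,sands,BM}. Our aim is part (ii).

\begin{thm}
\label{mq}
\begin{enumerate}
\item If $|S-S'|+c\ge\rk(G)$, then $\St(L/k,S,T,S')$ holds.
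\item If $\St(L/k,S,T,S')$ holds and $|\Sigma|+c>\rk(\Gamma)$, then $\St(K/k,S,T,S'')$ and
Conjecture \ref{conj} hold.
\end{enumerate}
\end{thm}

\begin{proof}
For odd $p$ we have $f_L\in R_L$ by Proposition \ref{bks}(iv), and Lemma \ref{crit} applies with
$\nu=f_L\omega$. So let $p=2$, and put $m:=|S-S'|-1+c$.

The module $\cS_k/2\cS_k$ has dimension $|S|-1+c=m+r$. For every character $\eta$ of $G$, the
matrix $\eta(\psi)$ therefore has rank $d-m-r$ modulo $2$. Hence its minors of size $d-r$ are
divisible by $2^m$, and those of size $d-r-s$ by $2^{m-s}$. Also $\eta(f)-1\in2\Z_{(2)}$, by
Proposition \ref{bks}(iv).

Let $x$ be a coefficient of $(f_L-1)\psi_W\wedge\omega$. All its character values lie in
$2^{m+1}\Z_{(2)}$, so $x\in2^{m+1-\rk(G)}R_L$. With Proposition \ref{bks}(ii) this proves (i).

Under the hypotheses of (ii), $x$ is integral and $m-s\ge\rk(\Gamma)$. The same estimate over $K$
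shows that the coefficients of $(f_K-1)\omega_K$ lie in $2R_K$. So $f_K\omega_K$ has a lift
$\nu=\omega+2\omega'$ with $\omega'$ integral. If $s=0$, then $f_L\omega-\nu$ is integral and
vanishes over $K$, and Lemma \ref{crit} applies. If $s\ge1$, then $2J^s\subset J^{s+1}$, so by
Lemma \ref{crit} it remains to show that $x\in J^{s+1}$.

Choose a splitting $G=\Gamma\times H$ and a basis $(h_i)$ of $H$, and write
$$
x=\sum_Bx_B\prod_{i\in B}(h_i-1),\qquad x_B\in R_K,
$$
where $B$ runs over sets of indices. We have $x_\emptyset=0$, because $\psi_W$ vanishes over $K$.
For each character $\eta$ of $\Gamma$, the number $2^{|B|}\eta(x_B)$ is a signed sum of character
values of $x$. Hence
$$
x_B\in2^{m+1-|B|-\rk(\Gamma)}R_K\subset2^{s+1-|B|}R_K .
$$
Since $2J\subset J^2$, the terms with $1\le|B|\le s$ lie in $J^{s+1}$. The terms with $|B|>s$ do
as well, because $x_B$ is integral.
\end{proof}

\begin{lem}
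\label{iso}
Suppose $E/k$ is multiquadratic, unramified outside $S$, and unramified above $2$. Suppose
$Z\subset S$, and the places in $S-Z$ split completely in $E$. Then $\rk(G_E)\le|Z|+c$.
The inequality is strict if $Z$ contains an archimedean place.
\end{lem}

\begin{proof}
Write $E=k(\sqrt B)$ with $B\subset k^\times/(k^\times)^2$, and put $V_v:=k_v^\times/(k_v^\times)^2$.
The kernel of $B\to\oplus_{v\in Z}V_v$ corresponds to an unramified extension split at $S$, so it
has dimension at most $c$. At each $v\mid2$ the image of $B$ in $V_v$ has dimension at most one.

Let $Z'$ be the set of places in $Z$ that do not divide $2$. Outside $Z'$ the extension is
unramified, so the Hilbert symbol vanishes there on $B\times B$. By the product formula, the image
of $B$ in $\oplus_{v\in Z'}V_v$ is totally isotropic. Its dimension is therefore at most
$\frac12\sum_{v\in Z'}\dim V_v$. The lemma follows, since $\dim V_v$ is $2$, $1$ or $0$ according
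as $v\in Z'$ is finite, real or complex.
\end{proof}

\begin{cor}
Let $k$ be any number field, and $L/k$ a tamely ramified multiquadratic extension. If $S-S''$
contains an archimedean place, then Conjecture \ref{conj} and the two Stark conjectures assumed
in it are true.
\end{cor}

\begin{proof}
Apply Lemma \ref{iso} to $(L,S-S')$ and to $(K,\Sigma)$, and use Theorem \ref{mq}.
\end{proof}

The archimedean condition holds in the setting of \cite[Theorem 10.7]{MR} whenever $k$ has more
than one archimedean place. For multiquadratic fields the congruence is concentrated at the prime
$2$, which that theorem excludes.

\appendix
\section{Two lemmas on group rings}

Let $A=\prod_{v\in W}\langle\varphi_v\rangle$ be a direct product of finite cyclic groups.
Put $t_v:=\varphi_v-1$ and $N_v:=N_{\langle\varphi_v\rangle}$. As before, a subset of $W$ used as
a subscript indicates a product.

\begin{lem}
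\label{key}
Let $\M$ be a projective $\Zp[A]$-module with commuting endomorphisms $a_v$, for $v\in W$.
Suppose $y\in\R\otimes\M$, and $y_D:=t_{W-D}\,a_D\,y$ lies in $\M$ for every $D\subset W$. Then
$$
a_Wy\in\sum_{D\subset W}N_D\,a_{W-D}\,\M .
$$
\end{lem}

\begin{proof}
We first note that
\begin{equation}
\label{kernel}
\{z\in\M:\text{$t_vz=0$ for $v\in D$, and $N_vz=0$ for $v\notin D$}\}=N_D\,t_{W-D}\,\M .
\end{equation}
It is enough to check this for $\M=\Zp[A]=\otimes_v\Zp[\langle\varphi_v\rangle]$. In the factor
indexed by $v$, the kernel of $t_v$ is generated by $N_v$, the kernel of $N_v$ is generated by
$t_v$, and both are $\Zp$-direct summands. This gives \eqref{kernel}.

By induction on $|D|$ we construct elements $u_D\in\M$ such that
\begin{equation}
\label{expand}
y_D=t_{W-D}\sum_{B\subset D}N_B\,a_{D-B}\,u_B .
\end{equation}
Suppose this has been done for the proper subsets of $D$, and put
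$$
z:=y_D-t_{W-D}\sum_{B\subsetneq D}N_B\,a_{D-B}\,u_B\in\M .
$$
If $v\notin D$, then $N_vz=0$ because $N_vt_v=0$. If $v\in D$, then \eqref{expand} for $D-\{v\}$ gives
$$
t_vy_D=a_vy_{D-\{v\}}=t_v\,t_{W-D}\sum_{B\subset D-\{v\}}N_B\,a_{D-B}\,u_B .
$$
Since $t_v$ kills the terms of $z$ with $v\in B$, we get $t_vz=0$. By \eqref{kernel},
$z=N_D\,t_{W-D}\,u_D$ for some $u_D\in\M$, which is \eqref{expand} for $D$.
The lemma is the case $D=W$.
\end{proof}

The second lemma is a finite form of a familiar principle in Iwasawa theory: a prime whose
decomposition group has rank two contributes only a pseudo-null module
(compare \cite[Lemma 3.6]{SK}).

\begin{lem}
\label{remove}
Let $E/k$ be finite abelian, and $Z$ a finite set of primes whose ramification indices in $E$ have
$p$-part dividing $p^a$. For $D\subset Z$, let $E_D$ be the fixed field of the inertia groups of the
primes in $Z-D$. Let $C\subset\cap_{v\in Z}G_v$ be a cyclic group of order $p^{a|Z|}$ that acts
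faithfully on $E_\emptyset$. Suppose $y\in\R[G_E]$, and $y_{E_D}I_D$ is integral for every
$D\subset Z$. Then $y_{E^C}$ is integral.
\end{lem}

\begin{proof}
We use induction on $|Z|$, the case $Z=\emptyset$ being clear. Fix $v\in Z$, and let $C_1\subset C$
be the subgroup of order $p^a$. Take $D\subset Z-\{v\}$ and $\alpha\in I_D$, and put
$E':=E_{D\cup\{v\}}$ and $x:=(y\alpha)_{E'}$. Since $xI_v$ is integral,
$$
x\in R_{E'}+\sum_{\tau\in G_{E'}/G_v}c_\tau\,\tau N_{G_v}\qquad\text{with $c_\tau\in\R$,}
$$
where $G_v$ is now taken in $G_{E'}$. The image of $x$ over $E_D$ is integral, and $\Gal(E'/E_D)$
is the inertia group of $v$. Hence $p^ac_\tau\in\Zp$ for every $\tau$. The group $C_1$ injects into
$G_v$, so the image of $x$ over $(E')^{C_1}$ is integral. This is the hypothesis of the lemma for
$E^{C_1}$, $Z-\{v\}$ and $C/C_1$, and the induction is complete.
\end{proof}

\end{document}
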